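# Anomalous Finite-Size Corrections in Ground States of the Mean-Field Spin Glass with 3-Spin Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Boettcher and Lau suggest that the ground state energy density of the mean-field Ising $p$-spin glass has $\ln N/N$ finite-size corrections for all $p\ge3$, as in the random energy model (REM). We prove that this law fails for every $p\ge3$. The correction is at least of order $N^{-5/6}$ for $p=3$, and at least of order $N^{-6/7}$ for $p\ge4$. The same bounds hold for the free energy throughout the Gardner phase. We also prove that bond dilution leaves the leading correction unchanged, including its amplitude, as the simulations had indicated. The proof starts from Zhou's theorem that the Parisi measure has a continuous part. It uses a concavity property of the finite system to show that this part forces large overlap fluctuations.

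## I. Introduction

Mean-field spin glasses are standard benchmarks for optimization heuristics, because their ground state energies are known in the thermodynamic limit. Comparing data with that limit requires the form of the finite-size corrections (FSC). For the Sherrington–Kirkpatrick model (SK) [1], these are expected to decay as $N^{-\omega}$, and the values $\omega=2/3$ [2,3], $4/5$ [4] and $3/4$ [5] have been proposed. Aronow and Lopatto recently proved that they lie between $N^{-11/12}$ and $N^{-2/3}$ [6]. In contrast, REM [7] and the spherical pure $p$-spin models with $p\ge 3$ [8] have corrections of order $\ln N/N$.

The Ising $p$-spin model lies between SK ($p=2$) and REM ($p=\infty$). Its Hamiltonian is

$$H(\sigma)=\sqrt{\frac{p!}{N^{p-1}}}\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},\qquad \sigma_i=\pm1. \tag{1}$$

We take independent bonds from a fixed symmetric law of unit variance that is bounded or Gaussian. This includes $J=\pm1$, and diluted bonds of density $\rho$ rescaled by $1/\sqrt\rho$. Put

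$$F_\beta=\frac1\beta\ln\sum_\sigma e^{\beta H(\sigma)},\qquad F_\infty=\max_\sigma H(\sigma),\qquad P_\beta=\lim_{N\to\infty}\frac{\mathbb EF_\beta}{N}.$$

By symmetry of the bonds, the average ground state energy density is $\langle e_0\rangle_N=-\mathbb EF_\infty/N$.

Boettcher and Lau [9] measured $\langle e_0\rangle_N$ for $p=3$ and $N\le256$. They found their data best described by $\ln N/N$ corrections, independent of dilution, and suggested that all $p\ge3$ share this REM behavior. Our main result shows that the asymptotic corrections are larger by a power of $N$; see Tab. I. Let $\beta_G$ denote the inverse temperature of the Gardner transition [10,11].

**Theorem 1.** *Let $p\ge3$ and $\beta_G<\beta\le\infty$. Set $\kappa=1/6$ for $p=3$ and $\kappa=1/7$ for $p\ge4$. There is $c>0$ such that, for all large $N$,*

$$NP_\beta-\mathbb EF_\beta\ \ge\ cN^{\kappa}.$$

*In particular, $\langle e_0\rangle_N-\langle e_0\rangle_\infty\ge cN^{-5/6}$ in the 3-spin model.*

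| Model | FSC of the ground state energy density | Source |
|---|---|---|
| REM; spherical, $p\ge3$ | $\ln N/N$ | [7,8] |
| SK | between $N^{-11/12}$ and $N^{-2/3}$ | [6] |
| Ising, $p=3$, fit for $N\le256$ | $\ln N/N$ | [9] |
| Ising, $p=3$ | at least $N^{-5/6}$ | Theorem 1 |
| Ising, $p\ge4$ | at least $N^{-6/7}$ | Theorem 1 |

*Table I: Finite-size corrections, up to constant factors.*

Here $\langle e_0\rangle_\infty$ is the true limit. The one-step replica value that anchors the fit in Ref. [9] only approximates it, since replica symmetry breaking has infinitely many steps at $T=0$ [12]. Our constants are not explicit, so the theorem does not say at which size a logarithmic fit stops working.

The observed independence of dilution, on the other hand, does persist asymptotically.

**Theorem 2.** *For $p\ge3$ and any two bond laws as above, the values of $\langle e_0\rangle_N$ differ by at most $C\sqrt{\ln N}/N$. Hence the ratio of their finite-size corrections tends to one.*

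The lower bound for SK in Ref. [6] comes from the continuous part of the Parisi measure near zero overlap, which is absent for $p\ge3$. We use instead an interval of positive overlaps, where the soft modes discussed in Ref. [5] reside. The correction controls how tightly the overlap locks to a weak hierarchical field in Guerra's interpolation [13]. If the total correction were much smaller than $k$, the overlap would follow a ripple of wavelength $1/k$ imposed on that field. By concavity, this response would persist in much stronger fields. There, a quantitative Parisi formula rules it out for $k$ up to order $N^\kappa$.

We rely on one unrefereed result, Zhou's theorem, stated as (iii) below. Its author describes the appendices of that preprint as awaiting final revision.

***The Parisi solution.*** Until the proof of Theorem 2, $\beta$ is finite and $H$ is the Gaussian field with covariance $N\xi(R)$, where $R=\sigma\cdot\sigma'/N$ and $\xi(q)=q^p$. Write

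$$\theta(q)=q\xi'(q)-\xi(q),\qquad B(r,q)=\xi(r)-r\xi'(q)+\theta(q),$$

and let $\chi:[0,p]\to[0,1]$ be the inverse of $\xi'$. For nondecreasing, right-continuous $\gamma:[0,p]\to[0,\beta]$ with $\gamma(p)=\beta$, define

$$\partial_s\Phi+\tfrac12\left(\Phi_{yy}+\gamma\Phi_y^2\right)=0,\qquad \Phi(p,y)=\beta^{-1}\ln2\cosh\beta y,$$

$$P(\gamma)=\Phi(0,0)-\tfrac12\int_0^p\chi\gamma\,ds .$$

Let $u=\Phi_y$ and $dX=\gamma u\,ds+dW$, with $X_0=0$ and $W$ a Brownian motion. Inside expectations, $u$ and its derivatives are evaluated at $(s,X_s)$. We use the following results.

1. **(i)** $P_\beta=\min P$, with a unique minimizer $\gamma_*$ [14,15].
2. **(ii)** $\mathbb Eu^2=\chi(s)$ on the support of $d\gamma_*$. The limiting thermal average of $H/N$ is $\int_0^1\xi'(q)\gamma_*(\xi'(q))\,dq$, which is therefore at most $\sqrt{2\ln2}$ [16,17].
3. **(iii)** There is a finite $\beta_G$ such that, for $\beta>\beta_G$, this support is $\{0\}\cup[s_1,s_2]$ with $0<s_1<s_2<p$ [11, Theorem 1.1].
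4. **(iv)** As $\beta\to\infty$, limit points of $\gamma_*$ on $[0,p)$ minimize the zero-temperature Parisi functional [18]. Its minimizer takes infinitely many values [12].
5. **(v)** For $s<s'$, $\Phi(s,y)$ is the maximum over adapted controls $|w|\le1$ of
$$\mathbb E\Big[\Phi\Big(s',\,y+W_{s'}-W_s+\int_s^{s'}\gamma w\Big)-\tfrac12\int_s^{s'}\gamma w^2\Big],$$
attained at $w=u$. In particular, $\Phi$ is jointly convex in $(y,\gamma)$ [15].

The function $u$ is odd and strictly increasing in $y$, with $|u|\le1$, and solves a viscous Burgers equation. By parabolic smoothing, its $y$-derivatives at times $s<s'$ are bounded in terms of $s'-s$ and $\gamma(s')$ alone.

**Lemma 1.** *For $\beta>\beta_G$, we have $x_0:=\gamma_*(0)\ge c$ and $s_1\ge0.24$. There is a closed interval $I\subset(s_1,s_2)$ on which $c\le\gamma_*'\le C$ and $|\gamma_*''|\le C$. The same $I,c,C$ serve along some sequence $\beta\to\infty$.*

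*Proof.* By (ii), $\gamma_*(s)(1-\chi(s)^p)\le\sqrt{2\ln2}$. Thus $\gamma_*$ is locally bounded on $[0,p)$, uniformly in $\beta$, and $s_2\to p$ as $\beta\to\infty$. Differentiating $\mathbb Eu^2=\chi$ on $(s_1,s_2)$ with Itô's formula gives

$$\mathbb Eu_y^2=\chi',\qquad \gamma_*=\frac{\mathbb Eu_{yy}^2-\chi''}{2\,\mathbb Eu_y^3}. \tag{2}$$

The law of $X_{s_1}$ is a Gaussian of variance $s_1$ tilted by $e^{x_0\Phi}$. The Gaussian Poincaré inequality for the odd function $ue^{x_0\Phi/2}$ gives

$$\mathbb Eu^2\le s_1\,\mathbb E\left(u_y+x_0u^2/2\right)^2\qquad\text{at } s=s_1 .$$

Since $s\chi'=\chi/(p-1)$ and $u^4\le u^2$, this implies $1\le(p-1)^{-1/2}+x_0\sqrt{s_1}/2$. Hence $x_0\sqrt{s_1}\ge2-\sqrt2$. Together with $x_0\le\sqrt{2\ln2}$ and $s_1\le p$, this proves the first two claims.

In Eq. (2), $\mathbb Eu_y^3\ge(\chi')^{3/2}$. Repeated use of Itô's formula therefore bounds three derivatives of $\gamma_*$ on $(s_1,s_2)$, uniformly in $\beta$ away from $s=p$. For fixed $\beta$, take $I$ around a point where $\gamma_*'>0$.

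Along a suitable sequence $\beta\to\infty$, we have $s_1\to\bar s_1$, and $\gamma_*$ converges to a constant on $[0,\bar s_1)$ and locally in $C^2$ on $(\bar s_1,p)$. By (iv), the latter interval is nonempty and the limit has positive derivative somewhere on it. Take $I$ around that point. ∎

From now on $\beta$ is fixed or runs along this sequence. All constants, and all thresholds for $N$, are uniform along the sequence.

For odd $p$, the function $B$ can be negative. The bound on $s_1$ removes this obstacle to Guerra's interpolation.

**Lemma 2.** *Let $\sigma,\sigma'$ be independent with a common law of mean $m$, and let $Q=|m|^2/N$. For $q\in[\chi(s_1),1]$, we have $\mathbb EB(R,q)\ge c(Q-q)^2$.*

*Proof.* Note that $\mathbb ER=Q$, so Jensen's inequality suffices for even $p$.

For odd $p$, let $r_p\in(0,1)$ solve $pr^{p-1}+(p-1)r^p=1$. The convex envelope $\underline\xi$ of $\xi$ on $[-1,1]$ equals $\xi$ above $r_p$ and is affine below it, with negative intercept. Projecting the tensor $\mathbb E\sigma^{\otimes p}$ on the direction of $m^{\otimes p}$ gives

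$$\mathbb ER^p=N^{-p}\,|\mathbb E\sigma^{\otimes p}|^2\ \ge\ \big(\underline\xi(\sqrt Q)_+\big)^2 .$$

The right side is $C^1$ and convex in $Q$, and equals $\xi(Q)$ for $Q\ge r_p^2$. It thus suffices that $\chi(0.24)>r_p^2$. For $p=3$ this reads $\sqrt{0.08}>1/4$. For $p\ge5$ it follows from $p\,\chi(0.24)^{(p-1)/2}=\sqrt{0.24\,p}>1$. ∎

***The system in a hierarchical field.*** We use the enriched free energy [19] of a fractional moment [20]. A *path* is a bounded nondecreasing function $h:[x_0,\beta]\to[0,\infty)$. It determines

$$\gamma(s)=x_0+\big|\{x:h(x)\le s\}\big| .$$

Integrals in $x$, and norms $\|\cdot\|$ of functions of $x$, refer to $L^2[x_0,\beta]$. Let $h_*$ be the path of $\gamma_*$, and put $q_*=\chi(h_*)\ge\chi(s_1)$.

For $S\ge\sup h$, let $\Psi$ solve $\partial_s\Psi+\frac12(\Delta\Psi+\gamma|\nabla\Psi|^2)=0$ on $[0,S]\times\mathbb R^N$, with

$$\Psi(S,y)=\beta^{-1}\ln\sum_\sigma e^{\beta(\sqrt tH(\sigma)+y\cdot\sigma)}.$$

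Define

$$f(t,h)=\frac1{Nx_0}\ln\mathbb Ee^{x_0\Psi(0,0)}-\frac\beta2(t+S-1).$$

This does not depend on $S$. For $h\le p$ its boundary values satisfy

$$f(1,0)=\frac{\ln\mathbb Ee^{x_0F_\beta}}{Nx_0}\ge\frac{\mathbb EF_\beta}N,\qquad f(0,h)+\tfrac12\int\theta(\chi(h))\,dx=P(\gamma). \tag{3}$$

Expectations in this system are defined as follows. Tilt the law of $H$ by $e^{x_0\Psi(0,0)}$. Run $dY=\gamma\nabla\Psi\,ds+dW$ from $Y_0=0$. Then draw $\sigma$ from the Gibbs measure at time $S$.

Given $H$ and the field up to time $s$, the configuration $\sigma$ has mean $m_s=\nabla\Psi(s,Y_s)$ and some covariance matrix $D_s$. Put

$$A_s=\nabla^2\Psi(s,Y_s),\qquad Q_s=|m_s|^2/N,\qquad \Gamma(s)=\mathbb EQ_s .$$

By Itô's formula, $dm=A\,dW$, and $A$ has drift $-\gamma A^2$. Also $A_S=\beta D_S$. Thus $A_s$ and $D_s$ are the conditional expectations of $\beta D_S+\int_s^S\gamma A^2$ and of $D_S+\int_s^SA^2$, respectively. It follows that

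$$A_s\succeq\gamma(s)D_s,\qquad N\Gamma'(s)=\mathbb E\,\mathrm{tr}A_s^2. \tag{4}$$

A subscript $x$ stands for the time $h(x)$. Let $\mathbb E_x$ average over two replicas that coincide up to that time and are conditionally independent afterwards. Set $\hat q(x)=\mathbb E_xR=\Gamma(h(x))$. The usual interpolation formulas [13,17] read

$$\partial_tf=-\tfrac12\int\mathbb E_x\xi(R)\,dx,\qquad \delta f=\tfrac12\int\Gamma\,\delta\gamma\,ds=-\tfrac12\int\hat q\,\delta h\,dx. \tag{5}$$

At fixed $N$ and $\beta$, the spatial derivatives of $\Psi$ are bounded and depend continuously on $\gamma\in L^1$. Inequalities proved for step paths therefore extend to all paths.

We twice use the Brascamp–Lieb inequality [21], in the following form. Suppose $e^{-U}$ is a probability density with $\nabla^2U\succ0$, and $(\partial_w\varphi)^2\le b\,\partial_w^2U$ pointwise for all directions $w$. Then $\mathrm{Var}\,\varphi\le\mathbb Eb$.

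Aronow and Lopatto [6] apply this inequality after conditioning on one configuration. Conditioning on two gives the next lemma. Its one-spin case is due to Chen, Issa and Mourrat [22].

**Lemma 3.** *For every $N$, the function $f$ is jointly concave in $(t,h)$.*

*Proof.* Consider step paths with values $h_1\le\dots\le h_n$ between fixed breakpoints $x_0<\dots<x_n=\beta$. Take a Ruelle cascade of depth $n$ with parameters $x_l/\beta$, $0\le l<n$. Up to affine terms, $\beta Nf=\mathbb E\ln\sum_\omega e^{Z_\omega}$ [17]. Here $\omega$ consists of a configuration and a leaf, and $Z_\omega$ is the log-weight of the leaf plus an independent Gaussian field. That field has covariance $\beta^2N(t\xi(R)+h_lR)$ between leaves sharing $l\ge1$ levels, and zero covariance for $l=0$. The covariance is linear in $(t,h)$.

At each vertex keep only the $j$ largest weights, in random order. By monotone convergence, it suffices to treat this finite tree. At a vertex with parameter $\zeta$, the logarithms of these weights have joint density proportional to

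$$\exp\Big(-\zeta\sum_iy_i-e^{-\zeta\min_iy_i}\Big).$$

This density is exchangeable and log-concave, so $Z$ has a log-concave law. Moreover, any two points $\omega,\omega'$ are exchanged by a symmetry of that law. Indeed, multiply all configurations by $\sigma\sigma'$, and apply a tree automorphism that swaps the two leaves.

Let $V$ be a direction of variation of the covariance; its diagonal is constant. Write $\nu_\omega\propto e^{Z_\omega}$ for the Gibbs weights, and $V_{12},V_{13},\dots$ for $V$ evaluated on independent samples from $\nu$. Gaussian integration by parts gives the second derivative

$$-\tfrac12\,\mathbb E\left\langle V_{12}^2-4V_{12}V_{13}+3V_{12}V_{34}\right\rangle. \tag{6}$$

Fix $\omega,\omega'$ and tilt the law of $Z$ by $\nu_\omega\nu_{\omega'}$. The potential of the tilted law satisfies $\partial_w^2U\ge2\,\mathrm{Var}_\nu w$. Put $\ell=V(\omega,\cdot)-V(\omega',\cdot)$ and $\varphi=\langle\ell\rangle$. The swap preserves the tilted law and reverses the sign of $\varphi$, so $\varphi$ has mean zero. Since $\partial_w\varphi=\mathrm{Cov}_\nu(\ell,w)$, Brascamp–Lieb gives

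$$\mathbb E\,\nu_\omega\nu_{\omega'}\varphi^2\le\tfrac12\,\mathbb E\,\nu_\omega\nu_{\omega'}\mathrm{Var}_\nu\ell .$$

If the law of $Z$ is degenerate, first convolve it with a narrow isotropic Gaussian and multiply by a wide one, then pass to the limit. Summing over $\omega,\omega'$ yields

$$2\,\mathbb E\langle V_{12}V_{13}-V_{12}V_{34}\rangle\le\mathbb E\langle V_{12}^2-2V_{12}V_{13}+V_{12}V_{34}\rangle .$$

Thus (6) is nonpositive. ∎

We now subtract from $f$ its mean-field tangent plane. Whenever $0\le\varepsilon\le1$ and $\varepsilon h_*+v$ is a path, let

$$\mathcal D(\varepsilon,v)=P_\beta-\tfrac12\int\left[\varepsilon\theta(q_*)+vq_*\right]dx-f(1-\varepsilon,\varepsilon h_*+v).$$

By Eq. (3), our goal is a lower bound on

$$\delta_N:=\mathcal D(0,0)\le P_\beta-\mathbb EF_\beta/N .$$

By Lemma 3, $\mathcal D$ is convex. Equation (5) and Lemma 2 give

$$-\partial_\varepsilon\mathcal D=\tfrac12\int\mathbb E_xB(R,q_*)\,dx\ge c\int\mathbb E(Q_x-q_*)^2dx,\qquad \nabla_v\mathcal D=\tfrac12(\hat q-q_*). \tag{7}$$

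At $(1,0)$, both $\mathcal D$ and $\nabla_v\mathcal D$ vanish, by Eq. (3) and (ii). Hence $\mathcal D(\varepsilon,v)\ge\mathcal D(1,v)\ge0$.

Call $v$ a *ripple* if $v=\phi(h_*)$, where $\phi$ vanishes outside $I$ and has Lipschitz constant at most $c_0$. The small constant $c_0<1$ is fixed in Lemma 6. Then $h_*+v=\xi'(q)$ is a path with $\chi(s_1)\le q\le1$. By Eq. (5) and Lemma 2, $f(1-r,r\xi'(q))+\frac r2\int\theta(q)\,dx$ is nondecreasing in $r$. Therefore

$$0\le\mathcal D(\varepsilon,\varepsilon v)\le\delta_N+\frac\varepsilon2\int B(q_*,q)\,dx\le\delta_N+C\varepsilon\|v\|^2. \tag{8}$$

***An upper bound in stronger fields.*** The next three lemmas improve Eq. (8) for larger $\varepsilon$. They adapt three ideas that Ref. [6] developed for SK: a variance estimate, a test-function bound on the curvature of $P$, and minimization along the interpolation. We give full proofs for the present setting.

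**Lemma 4.** *Suppose $\mathbb E\,\mathrm{tr}A_x^2\le N^2\tau$ for almost every $x$ in an interval $T\subset[x_0,\beta]$. Then*

$$\int_T\mathrm{Var}_xR\,dx\le C\tau^{2/3}\min(1,|T|)^{1/3}.$$

*Proof.* Let $d_x=|\sigma-m_x|^2/N$, whose mean is $1-\hat q(x)$. Let $\varsigma(x)$ be its standard deviation for $x\in T$, and zero otherwise. Expanding about $m_x$ gives

$$\varsigma^2=\mathrm{Var}\,Q+\frac{4\,\mathbb E\,m\cdot Dm}{N^2},\qquad \mathrm{Var}_xR=\mathrm{Var}\,Q+\frac{\mathbb E\,(2\,m\cdot Dm+\mathrm{tr}D^2)}{N^2}.$$

By Eq. (4), $D_x\preceq A_x/x$, so

$$\mathrm{Var}_xR\le\varsigma(x)^2+\min(1,\tau/x^2). \tag{9}$$

Given $\sigma$, the density of the couplings and fields relative to their Gaussian law is proportional to

$$\exp\Big(\beta\sqrt tH(\sigma)+\beta Y_S\cdot\sigma-\int\Psi(h(x),Y_x)\,dx\Big).$$

Here $\Psi$ is jointly convex in couplings and fields. A directional derivative of $d_x$ is $-2/N$ times the joint Hessian of $\Psi$, applied to that direction and to $\sigma-m_x$. For an interval $T'\subset T$, Cauchy–Schwarz for this Hessian and Brascamp–Lieb give

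$$\mathrm{Var}\Big(\frac1{|T'|}\int_{T'}d_x\,dx\Big)\le\frac4{N^2|T'|^2}\int_{T'}\mathbb E\,\mathrm{tr}(A_xD_x)\,dx\le\frac{4\tau}{|T'|\,\inf T'}. \tag{10}$$

We removed the conditioning by gauge symmetry, which makes the law of the process $d$ independent of $\sigma$.

For $x<x'$ in $T$, write $d_x-d_{x'}=G+2e$, where

$$G=|m_{x'}-m_x|^2/N\ge0,\qquad e=(\sigma-m_{x'})\cdot(m_{x'}-m_x)/N .$$

Since $G$ is a conditional expectation of $d_x-d_{x'}$,

$$\mathbb Ee^2\le\frac{\mathbb E\big[G\,(\mathrm{tr}D_{x'}^2)^{1/2}\big]}N\le\frac{\sqrt\tau}{x'}\left[\hat q(x')-\hat q(x)+\varsigma(x)+\varsigma(x')\right]. \tag{11}$$

Let $\mu$ be the measure $d\hat q$ on $T$ plus unit masses at both endpoints. Define

$$M(x)=\sup_{w>0}\frac{\mu([x-w,x+w])}w,\qquad b(x)=\Big(\frac{\tau M(x)}x\Big)^{1/3}.$$

Then $M\ge1/\mathrm{dist}(x,\partial T)\ge1/x$, so $\tau/x^2\le b^3$.

Suppose $b<1/2$, and take $w=b/M$. The window $[x-w,x+w]$ lies in $T$ and above $x/2$. Across it, $\hat q$ varies by at most $b$, and $\tau/(wx)=b^2$. Up to the terms $2e$, the variable $d_x$ lies between the averages of $d$ over the two halves of this window. Equations (10) and (11) thus give

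$$\varsigma^2\le C(b^2+b\,\varsigma^*)\quad\text{a.e.},$$

where $\varsigma^*$ is the Hardy–Littlewood maximal function of $\varsigma$. This bound is trivial when $b\ge1/2$. The $L^2$ maximal inequality now gives $\int_T\varsigma^2\le C\int_Tb^2$.

Finally, the weak-type maximal inequality bounds the decreasing rearrangement of $M$ by $C/y$. Hence

$$\int_Tb^2dx\le C\tau^{2/3}\int_0^{|T|}y^{-2/3}(x_0+y)^{-2/3}dy\le C\tau^{2/3}\min(1,|T|)^{1/3}.$$

The last term of Eq. (9) is also at most $b^2$. ∎

Fix times $s_3,s_4$ with $\max I<s_3<s_4<p$.

**Lemma 5.** *If $\bar\gamma(s_4)\le L$, and $g$ is Lipschitz and vanishes outside $I$, then*

$$\Big(\int g\,(\bar\gamma-\gamma_*)\,ds\Big)^2\le C_L\,\|g'\|_\infty^2\,\left[P(\bar\gamma)-P_\beta\right].$$

*Proof.* Let dots denote derivatives along the segment from $\gamma_*$ to $\bar\gamma$. Since $\dot P\ge0$ at $\gamma_*$, it suffices to bound $\ddot P$ from below at each interior point $\gamma$.

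In (v), freeze on $[0,s_3]$ the control that is optimal for $\gamma$. This gives a lower bound for $\Phi(0,0)$ along the segment, with equality at $\gamma$. Put $\Upsilon=\int_0^{s_3}\dot\gamma\,u\,ds$. Comparing second derivatives gives

$$\ddot P\ge\mathbb E\big[u_y\Upsilon^2+2\dot\Phi_y\Upsilon+\ddot\Phi\big]\ge\mathbb E\,\frac{O^2}{u_y}\ge c\,\mathbb EO^2,\qquad O=u_y\Upsilon+\dot\Phi_y .$$

All derivatives here are evaluated at $(s_3,X_{s_3})$. The second inequality uses joint convexity.

Let $\varkappa(s)=\mathbb E[u_y(s,X_s)\,u_y(s_3,X_{s_3})]$. By Itô's formula and the derivative bounds, $\varkappa$ is uniformly Lipschitz on $I$. It is also bounded below there. Indeed, the drift has the sign of $X$, so $u(s,y_0)\ge1/2$ for a large constant $y_0$. Hence $\int_{-y_0}^{y_0}u_y\,dy\ge1$. The drift is bounded up to time $s_3$, so the joint density of $(X_s,X_{s_3})$ is bounded below on $[-y_0,y_0]^2$.

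Now shift the trajectory $X$ in the direction $\tilde g=g/\varkappa$, which leaves $X_{s_3}$ fixed. Girsanov's formula gives

$$\int g\,\dot\gamma\,ds=\mathbb E\Big[O\int(\tilde g'-\gamma u_y\tilde g)\,dW\Big].$$

Cauchy–Schwarz completes the proof. ∎

**Lemma 6.** *For every ripple $v$ and all sufficiently small $\eta>0$,*

$$\mathcal D(\eta,\eta v)\le C_1(\eta^2+\mathcal E),\qquad \mathcal E=N^{-2/3}+N^{-1}\eta^{2/p-3/2}\ln N.$$

*Proof.* We first remove the degeneracy $\xi''(0)=0$. Put $q_0=\chi(0.24)/3$, so that $q_*\ge3q_0$. Choose smooth functions $\iota_1,\iota_2$ with values in $[0,1]$ as follows. The function $\iota_1(q)$ equals $q^2$ near zero and vanishes for $q\ge1$. The function $\iota_2$ equals one on $[0,q_0]$ and vanishes beyond $2q_0$. Set

$$\tilde\xi(q)=\xi(q)+c_1\eta\left[\iota_1(q\eta^{-1/p})+\iota_2(q)\right],\qquad \tilde\theta=q\tilde\xi'-\tilde\xi .$$

For small $c_1$ and all $q\in[0,1]$,

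$$\tilde\xi''(q)\ge c\max(q,\eta^{1/p})^{p-2},\qquad 0\le(\tilde\xi-\xi)(q)\le\tfrac\eta4B(q,q_*). \tag{12}$$

Let $t=1-\eta$ and $h=\eta(h_*+v)$. Consider measures $\pi(dx,dq)$ on $[x_0,\beta]\times[0,1]$ whose first marginal is Lebesgue measure. Let $h_{r,\pi}$ be the path with the same distribution as $s=h(x)+r\tilde\xi'(q)$. For $0\le r\le t$, define

$$\mathcal J(r)=\min_\pi\Big[f(t-r,h_{r,\pi})+\frac r2\int\tilde\theta\,d\pi\Big].$$

The minimum exists by compactness. The function $\mathcal J$ is Lipschitz, and $\mathcal J(0)=f(t,h)$.

Take a minimizer at $r>0$. By Eq. (5), for $\pi$-almost every $(x,q)$, the value $q$ minimizes

$$r\tilde\theta(q)-\int_0^{h(x)+r\tilde\xi'(q)}\Gamma\,ds .$$

The derivative of this expression is $r\tilde\xi''(q)[q-\Gamma(s)]$. Since $0<\Gamma(s)<1$ for $s>0$, the minimum is interior, and

$$q=\Gamma(s),\qquad r\tilde\xi''(q)\,\Gamma'(s)\le1. \tag{13}$$

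Let $\hat q$ be the mean overlap for the minimizing path, and let $T_0$ be the interval $\{\hat q\le q_0\}$. For almost every $r$, Eqs. (5) and (13) give

$$\mathcal J'(r)=\tfrac12\int\big[\mathbb E_x\xi(R)-\tilde\xi(\hat q)\big]dx\le C\int\mathrm{Var}_xR\,dx-\tfrac12c_1\eta|T_0| .$$

By Eqs. (4), (12) and (13), Lemma 4 applies outside $T_0$ with $\tau=C/(Nr)$. On $T_0$ it applies with $\tau_0=C/(Nr\eta^{1-2/p})$. Maximizing over $|T_0|$ gives

$$\mathcal J'(r)\le C(Nr)^{-2/3}+C\min\big(\tau_0^{2/3},\ \tau_0\eta^{-1/2}\big).$$

Integrate, using the first entry of the minimum for $r\le1/N$ and the second otherwise. The result is $f(t,h)\ge\mathcal J(t)-C\mathcal E$.

At $r=t$ we have $s\le p$. Put $\bar q=\chi(s)$, and let $\bar\gamma$ correspond to the minimizing path. Convexity of $\tilde\xi$ gives $t\tilde\theta(q)\ge\bar q\,(s-h)-t\tilde\xi(\bar q)$. By Eq. (3),

$$\mathcal J(t)\ge P(\bar\gamma)+\tfrac12\int\big[\eta\xi(\bar q)-h\bar q-(\tilde\xi-\xi)(\bar q)\big]d\pi .$$

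Rearranging $\bar q$ as a nondecreasing function of $x$ can only lower the right side. With Eq. (12), we obtain

$$\mathcal D(\eta,\eta v)\le C\mathcal E-\left[P(\bar\gamma)-P_\beta\right]+\frac\eta2\int\Big[v(\bar q-q_*)-\tfrac34B(\bar q,q_*)\Big]dx. \tag{14}$$

Here $B(\bar q,q_*)\ge c(\bar q-q_*)^2$ and $\|v\|\le C$. If $\|\bar q-q_*\|$ exceeds a large constant, the last integral is negative and we are done.

Otherwise, Chebyshev's inequality and the local bound on $\gamma_*$ give $\bar\gamma(s_4)\le L$ for a constant $L$. Since $v=\phi(\xi'(q_*))$,

$$v(\bar q-q_*)\le\int_{q_*}^{\bar q}\phi(\xi'(q))\,dq+Cc_0(\bar q-q_*)^2 .$$

For small $c_0$, the last term is at most $\frac34B$. The first term integrates over $x$ to $\mathcal L=\int\phi\chi'\,(\gamma_*-\bar\gamma)\,ds$. By Lemma 5, the right side of Eq. (14) is at most

$$C\mathcal E-c\mathcal L^2+\eta\mathcal L/2\le C(\mathcal E+\eta^2).\qquad\blacksquare$$

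***Proof of Theorem 1 for the Gaussian field.*** Divide $I$ into $k$ equal intervals. On the $j$th, place a rescaled copy $g_j$ of a fixed smooth bump of height one. Let $z_1,\dots,z_k$ be independent and uniform on $[-1,1]$. With small constants $\alpha,\lambda$ to be chosen, set

$$g=\sum_jz_jg_j,\qquad a=\frac\alpha k,\qquad \gamma_z=\gamma_*-ag,\qquad \varepsilon=\frac{\lambda k}{Na^2}.$$

We will take $k$ of order $N^\kappa$, so $\varepsilon\ll k^{-2}$. The constants $c,C$ below do not depend on $\alpha$ or $\lambda$.

By Lemma 1, $\gamma_z$ is nondecreasing for small $\alpha$. Write its path as $h_z=h_*+v$. Then $v=\phi(h_*)$, where $\phi$ vanishes outside $I$ and $|\phi'|\le C\alpha$. On levels with $h_*\in I$, we have $\gamma_*(h_z)-\gamma_*(h_*)=ag(h_z)$. Consequently,

$$v\,\gamma_z'(h_z)=a\,g(h_z)\,[1+O(\alpha)],\qquad \|v\|^2\le Ca^2,\qquad \mathbb E_z\|v\|^2\ge ca^2. \tag{15}$$

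Suppose, for a contradiction, that

$$\delta_N\le\lambda k/N=\varepsilon a^2. \tag{16}$$

We work at the point $(\varepsilon,\varepsilon v)$, where the path is $\varepsilon h_z$. Convexity, followed by Eq. (8) for the ripple $2v$, gives

$$-\tfrac\varepsilon2\,\partial_\varepsilon\mathcal D(\varepsilon,\varepsilon v)\le\mathcal D(\varepsilon/2,\varepsilon v)\le C\varepsilon a^2 .$$

Here $\partial_\varepsilon$ acts on the first argument only. By Eq. (7), for every $z$,

$$-\partial_\varepsilon\mathcal D\le Ca^2,\qquad \int\mathbb E(Q_x-q_*)^2dx\le Ca^2. \tag{17}$$

We next show that such small fluctuations force the overlap to follow the ripple. Let $\partial_j$ denote differentiation with respect to $\gamma_z$ in the direction $g_j$. By Eq. (5),

$$N\partial_jf=\mathbb E\Lambda_j,\qquad \Lambda_j=\frac{N\varepsilon}2\int g_j(s)\,Q_{\varepsilon s}\,ds .$$

Put $\psi=\partial_j\Psi$. Differentiating the equation for $\Psi$ once and twice, and applying Itô's formula, gives

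$$\mathrm{Var}\,\Lambda_j=\mathrm{Var}\,\psi(0,0)+\mathbb E\int|\nabla\psi|^2ds,$$

$$N\partial_j^2f=x_0\mathrm{Var}\,\psi(0,0)+\mathbb E\int\left[\gamma_z(s/\varepsilon)|\nabla\psi|^2+2g_j(s/\varepsilon)\,m_s\cdot\nabla\psi\right]ds .$$

Since $\psi$ vanishes after time $\varepsilon\max I$, only bounded values of $\gamma_z$ occur. Hence

$$N|\partial_j^2f|\le C\,\mathrm{Var}\,\Lambda_j+C\big(N\varepsilon k^{-1}\,\mathrm{Var}\,\Lambda_j\big)^{1/2}.$$

The bumps have disjoint supports of length at most $C/k$, and $\gamma_z'\ge c$ on $I$. Equation (17) therefore gives

$$\sum_j\mathrm{Var}\,\Lambda_j\le CN^2\varepsilon^2a^2/k=CN\varepsilon\lambda .$$

It follows that $\sum_j|\partial_j^2f|\le C\varepsilon\sqrt\lambda$.

Let $\varrho(s)=\Gamma(\varepsilon s)-\chi(s)$. For the uniform law on $[-1,1]$, $\mathbb E[z\varphi(z)]=\frac12\mathbb E[(1-z^2)\varphi'(z)]$. Since also $\mathbb E_zg=0$,

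$$\Big|\mathbb E_z\int g\varrho\,ds\Big|=\frac2\varepsilon\Big|\sum_j\mathbb E_z\,z_j\partial_jf\Big|\le Ca\sqrt\lambda .$$

Equations (15) and (17) also give $\int_I\varrho^2ds\le Ca^2$. Now decompose

$$\hat q-q_*=[\chi(h_z)-\chi(h_*)]+\varrho(h_z).$$

The product of $v$ with the first bracket is at least $cv^2$. In the second term, change variables to $s=h_z(x)$ and use Eq. (15). For small $\alpha$ and $\lambda$, this yields

$$\mathbb E_z\int v\,(\hat q-q_*)\,dx\ge\big(c-C\alpha-C\sqrt\lambda\big)a^2\ge c'a^2. \tag{18}$$

Convexity carries this response to a stronger field. For $\eta\ge\varepsilon$ and $K>1$, compare $\mathcal D(\eta,\eta Kv)$ with the tangent plane at $(\varepsilon,\varepsilon v)$. Using $\mathcal D\ge0$ and Eqs. (7), (17) and (18),

$$\mathbb E_z\mathcal D(\eta,\eta Kv)\ge-C\eta a^2+\tfrac12(\eta K-\varepsilon)\,c'a^2\ge\eta a^2,$$

once $K$ is a large enough constant. Fix such a $K$, and then take $\alpha$ so small that $Kv$ is a ripple. Lemma 6 with $\eta=a^2/(2C_1)$ now implies

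$$\eta^2\le N^{-2/3}+N^{-1}\eta^{2/p-3/2}\ln N. \tag{19}$$

Take $k=\lfloor c_2N^\kappa\rfloor$. Then $\eta\ge\alpha^2(2C_1c_2^2)^{-1}N^{-2\kappa}$, and $\varepsilon\le\eta$ for large $N$. Since $\kappa(7-4/p)<1$, the last term of Eq. (19) is $o(\eta^2)$. Since $\kappa\le1/6$, the first term is at most $\eta^2/2$ for small $c_2$. So Eq. (19) fails for large $N$, and with it Eq. (16). We conclude that

$$NP_\beta-\mathbb EF_\beta\ge N\delta_N>\lambda k\ge cN^\kappa .$$

The constants are uniform along the sequence of Lemma 1. Also $0\le F_\beta-F_\infty\le N\beta^{-1}\ln2$. Letting $\beta\to\infty$ at fixed $N$ gives the bound for the ground state. ∎

***Bimodal and diluted bonds.*** It remains to prove Theorem 2 and to transfer Theorem 1 to the model (1). We refine the Lindeberg comparison of Carmona and Hu [23].

Let $b=(p!/N^{p-1})^{1/2}$ and assume $\beta b\le1$. Draw each bond from any fixed mixture of the two laws being compared. For a $p$-set $e$, let $\sigma_e$ be the product of its spins, and let $\varphi_e(y)$ be $F_\beta$ as a function of the bond $J_e=y$. Direct differentiation gives

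$$\varphi_e''=\beta b^2\big(1-\langle\sigma_e\rangle^2\big),\qquad |\varphi_e'''|\le2\beta b\,\varphi_e'',\qquad |\varphi_e''''|\le4\beta^2b^2\varphi_e''.$$

Thus $\varphi_e''(y)/\varphi_e''(0)$ lies between $e^{-2|y|}$ and $e^{2|y|}$. The quantities $\mathbb E\varphi_e''(0)$, $\mathbb E\varphi_e''(J_e)$ and $\mathbb EJ_e\varphi_e'(J_e)$ are therefore comparable. The last of these sums to $\mathbb E\langle H\rangle\le\mathbb EF_\infty\le CN$, so

$$\sum_e\mathbb E\left[\varphi_e''(0)+\varphi_e''(J_e)\right]\le CN. \tag{20}$$

The two laws share their first three moments. By Taylor's formula and Eq. (20), the derivative of $\mathbb EF_\beta$ in the mixing weight is at most $C\beta^2b^2N$ in absolute value. The two values of $\mathbb EF_\beta$ thus differ by at most

$$C\beta^2N^{2-p}. \tag{21}$$

To reach $T=0$, let $n(\sigma,\sigma')$ be the Hamming distance from $\sigma$ to the nearer of $\pm\sigma'$. At least $cnN^{p-1}$ sets $e$ have $\sigma_e\ne\sigma'_e$. So Eq. (20) gives $\mathbb E\langle n\rangle\le CN/\beta$.

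Since $\sum_\sigma N^{-n(\sigma,\sigma')}\le6$, Gibbs' inequality bounds the entropy by $\langle n\rangle\ln N+\ln6$. The difference $F_\beta-F_\infty$ is at most the entropy divided by $\beta$, so

$$0\le\mathbb E(F_\beta-F_\infty)\le C\big(\beta^{-2}N\ln N+\beta^{-1}\big). \tag{22}$$

With $\beta=N^{1/2}(\ln N)^{1/4}$, both (21) and (22) are $O(\sqrt{\ln N})$. This is the first claim of Theorem 2.

Finally, the field with covariance $N\xi(R)$ is the Gaussian version of Eq. (1) plus independent terms with repeated indices, of total variance $O(1)$. Removing these terms can only lower $\mathbb EF_\beta$, by Jensen's inequality. It does so by at most $C\sqrt N$, so the limit $P_\beta$ is unchanged. Theorem 1 thus holds for Eq. (1) with Gaussian bonds. It extends to the other bond laws by Eq. (21) at finite $\beta$, and by the bound just proved at $\beta=\infty$. The second claim of Theorem 2 follows because $\sqrt{\ln N}\ll N^\kappa$. ∎

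In conclusion, no Ising $p$-spin model with finite $p\ge3$ has the ground state corrections of REM. Continuous replica symmetry breaking makes them anomalous, as it does for SK, and dilution does not affect their leading order. If the 3-spin model has a corrections exponent, then $\omega\le5/6$. We have not determined its value. An error $\mathcal E=N^{-4/5}$ in Lemma 6, which we have not proved, would give $\omega\le4/5$ by the same argument. The unconstrained power-law fit in Ref. [9] returned this same exponent, although it missed the limiting energy, so the agreement may be accidental.
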